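\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of the classification of primitive ideals of $U(\oo(\infty))$ and $U(\spp(\infty))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fadeev's theorem that the nonzero primitive ideals of $U(\oo(\infty))$ and $U(\spp(\infty))$ correspond bijectively to triples $(x,y,Z)$, with $x$ and $2y$ nonnegative integers and $Z$ a Young diagram. We also recover the weak boundedness of these ideals and the criterion for their integrability. The main step is a dimension count for the variety of highest weights annihilated by an ideal. The proof uses neither the Barbasch--Vogan classification, nor Kazhdan--Lusztig theory, nor the earlier classification of integrable ideals.
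\end{abstract}

\section{Introduction}

This paper gives a new proof of the classification of primitive ideals of $U(\g)$, where $\g$ is one of the complex Lie algebras $\oo(\infty)$ and $\spp(\infty)$.

For a finite-dimensional semisimple Lie algebra, M.~Duflo \cite{Du} showed that simple highest weight modules account for all primitive ideals. Deciding which of these modules share an annihilator is much harder. In the orthogonal and symplectic cases this was done by D.~Barbasch and D.~Vogan \cite{BV}, in terms of the Robinson--Schensted algorithm.

In infinite rank, the integrable ideals were understood first. A.~Zhilinskii \cite{Zh} classified coherent local systems of finite-dimensional modules, and I.~Penkov and A.~Petukhov \cite{PP1,PP2} deduced the list of integrable primitive ideals. In \cite{PP3} they proved that this list is complete for $\mathfrak{sl}(\infty)$.

A.~Fadeev \cite{F} settled the other two cases, confirming conjectures of Penkov and Petukhov. His theorem says that each nonzero primitive ideal of $U(\g)$ is the annihilator of exactly one of the modules
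\begin{equation}\label{T}
T(x,y,Z)=
\begin{cases}
S^\bullet(V)^{\otimes x}\otimes\Lambda^\bullet(V)^{\otimes y}\otimes V_Z,& y\in\NN,\\
S^\bullet(V)^{\otimes x}\otimes\Lambda^\bullet(V)^{\otimes \lfloor y\rfloor}\otimes V_Z\otimes R,& y\in\frac12+\NN.
\end{cases}
\end{equation}
Here $x\in\NN=\ZZ_{\ge0}$, $V$ is the natural module, $V_Z$ is the tensor module attached to a Young diagram $Z$, and $R$ is the spinor or the Shale--Weil module. Fadeev's proof is the only one we know of. It obtains weak boundedness from A.~Joseph's theorem on associated varieties \cite{J2} and the classification of \cite{BV}. It then uses the Kazhdan--Lusztig character formula to compare symplectic and orthogonal branching, and reduces the problem to Zhilinskii's classification. Finally, it separates the ideals by a computation with explicit Casimir elements.

We need none of these ingredients. To an ideal $J$ in rank $n$ we attach the closed set $X(J)\subset\CC^n$ of highest weights of the simple modules that it annihilates. Call a weight admissible if it is dominant integral or, in the symplectic case, a half-integral analogue of such a weight. The basic observation is that a nonadmissible point of $X(J)$ produces a whole line in the corresponding set in rank $n-1$. For a nonzero ideal of $U(\g)$ these sets have bounded dimension, so the dimension cannot keep growing as the rank goes down. It follows that only admissible weights matter. The classical branching rule then turns the classification into a statement about inclusions of Young diagrams.

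Several ideas come from the earlier work. Lowering the rank by a bounded amount and then removing a nil ideal is the strategy of \cite{PP3}, also followed in \cite{F}. The description of an ideal by finitely many excluded weights comes from the same two sources. Our infinite Young diagrams are a form of Zhilinskii's parameters. Other borrowed arguments are credited where they occur.

Section \ref{pre} fixes notation and lists the classical results that we quote. Section \ref{prime} contains the dimension count. In Section \ref{branch} we restrict admissible modules to smaller rank. The main theorem is stated and proved in Section \ref{class}.

\section{Preliminaries}\label{pre}

The ground field is $\CC$, and ideals are two-sided. We use freely the elementary properties of category $\mathcal O$ \cite[Chapter 1 and \S3.1]{H}, Weyl's character formula, and Pieri's rule for $\mathfrak{gl}(n)$.

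\subsection{The Lie algebras and their modules}

Let $V$ have basis $v_{\pm1},v_{\pm2},\dots$ and a symmetric or alternating form that pairs $v_i$ with $v_{-i}$. Let $\g_n$ be the Lie algebra $\oo(2n)$ or $\spp(2n)$ of the span of $v_{\pm1},\dots,v_{\pm n}$. Put $\g=\bigcup_n\g_n$, $U=U(\g)$ and $U_n=U(\g_n)$. For an ideal $J$ of $U$, or of $U_N$ with $N\ge n$, put $J_n=J\cap U_n$.

Weights of $\g_n$ are vectors $\lambda=\sum\lambda_i\varepsilon_i\in\CC^n$, where $v_{\pm i}$ has weight $\pm\varepsilon_i$. The positive roots are $\varepsilon_i\pm\varepsilon_j$ for $i<j$, together with $2\varepsilon_i$ in the symplectic case. Their half-sum $\rho$ has coordinates $\rho_i=n-i$ for $\oo(2n)$ and $\rho_i=n-i+1$ for $\spp(2n)$. The Weyl group $W$ has the dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$. We write $L(\lambda)$ for the simple module with highest weight $\lambda$. A \emph{singular vector} is a nonzero weight vector killed by all positive root vectors.

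Put $\one=(1,\dots,1)$, and define $\bar\lambda$ by changing the sign of the last coordinate of $\lambda+\rho$. Thus $\bar\lambda_n=-\lambda_n$ for $\oo(2n)$ and $\bar\lambda_n=-\lambda_n-2$ for $\spp(2n)$. A Young diagram is identified with its sequence of row lengths, padded with zeros. The module $V_Z$ is the direct limit of the $\g_n$-modules $L(Z)$.

Set $\delta=\frac12$ in the orthogonal case and $\delta=-\frac12$ in the symplectic case. The $\g_n$-modules $R_n^+=L(\delta\one)$ and $R_n^-=L(\overline{\delta\one})$ are the spinor, respectively the Shale--Weil, modules. They are the even and odd parts of an exterior, respectively polynomial, algebra in $n$ variables, in which the monomial with exponent vector $k$ has weight $\delta\one-k$. Put $R=\varinjlim R_n^+$. Over $\g_n$, the modules $R$ and $R_N^\pm$ for $N\ge n$ are direct sums of copies of $R_n^+$ and $R_n^-$.

\begin{defn}
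A $\g$-module is \emph{integrable} if it is a sum of finite-dimensional $\g_n$-modules for every $n$. An ideal $I\subset U$ is \emph{integrable} if it is the annihilator of such a module. It is \emph{weakly bounded} if, for every $n\ge2$, the ideal $I_n$ is an intersection of annihilators of weight modules with bounded weight multiplicities.
\end{defn}

\subsection{Duflo's theorem and the set $X(J)$}

Here we describe ideals of $U_n$, up to radical, by sets of weights. For an ideal $J\subset U_n$ put
\[
X(J)=\{\lambda\in\CC^n\mid JL(\lambda)=0\},\qquad
\sqrt J=\bigcap_{\lambda\in X(J)}\Ann L(\lambda).
\]
Duflo's theorem \cite{Du} states that every primitive ideal of $U_n$ has the form $\Ann L(\lambda)$. Moreover, $U_n$ is a noetherian domain whose prime ideals are intersections of primitive ideals \cite[\S\S2.3, 3.1]{Di}. Hence \emph{$\sqrt J$ is the intersection of the finitely many minimal primes over $J$, and some power of $\sqrt J$ lies in $J$}. In particular $\sqrt0=0$, so $X(J)=\CC^n$ only for $J=0$.

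Parts a) and b) of the next lemma are classical; compare \cite{Du,J1}.

\begin{lemma}\label{X}
Let $J$ be an ideal of $U_n$.
\begin{enumerate}
\item[a)] The set $X(J)$ is Zariski closed.
\item[b)] If $\alpha$ is a simple root and $\langle\lambda,\alpha^\vee\rangle\notin\ZZ$, then $\Ann L(s_\alpha\cdot\lambda)=\Ann L(\lambda)$.
\item[c)] Let $S=\{i_1<\dots<i_m\}\subset\{1,\dots,n\}$, and let $\g_S\subset\g_n$ be the copy of $\g_m$ acting on the $v_{\pm i}$ with $i\in S$. If $\lambda\in X(J)$ and $L(\lambda)$ contains a $\g_S$-singular vector of weight $\mu\in\CC^n$, then $(\mu_{i_1},\dots,\mu_{i_m})\in X(J_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\g_n=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ be the decomposition attached to a standard Levi subalgebra $\mathfrak l$. Let $\phi\colon U_n\to U(\mathfrak l)$ be the projection along $\mathfrak u^-U_n+U_n\mathfrak u$. We have $L(\lambda)=L_{\mathfrak l}(\lambda)\oplus\mathfrak u^-L(\lambda)$, where $L_{\mathfrak l}(\lambda)$ is the simple $\mathfrak l$-module of highest weight $\lambda$. The submodule $JL(\lambda)=JL_{\mathfrak l}(\lambda)$ is $0$ or $L(\lambda)$, and its projection to the first summand is $\phi(J)L_{\mathfrak l}(\lambda)$. So $\lambda\in X(J)$ if and only if $\phi(J)L_{\mathfrak l}(\lambda)=0$.

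Taking for $\mathfrak l$ the Cartan subalgebra gives a). For b), take $\mathfrak l$ with roots $\pm\alpha$. Then $\mathfrak l$ is the sum of $\mathfrak{sl}(2)$ and a center, and $L_{\mathfrak l}(\lambda)$, $L_{\mathfrak l}(s_\alpha\cdot\lambda)$ are Verma modules with the same central character. They therefore have the same annihilator. So every $X(J)$ contains both weights or neither.

In c), the vector generates a highest weight $\g_S$-module killed by $J\cap U(\g_S)$. A permutation matrix in $SO(2n)$ or $Sp(2n)$ carries $\g_S$ to $\g_m$ and preserves the order of the indices in $S$. It also preserves $J$, since these groups are connected.
\end{proof}

\subsection{The center}

By Harish-Chandra's theorem, the action on the modules $L(\lambda)$ identifies the center $\cZ_n$ of $U_n$ with the algebra of $W$-invariant polynomials in $\lambda+\rho$. For a $\g_n$-module $M$, let $d_n(M)$ be the Krull dimension of the image of $\cZ_n$ in $\End M$. The zero ring and the empty set have dimension $-\infty$. Since $W$ is finite,
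\begin{equation}\label{dim}
\dim X(\Ann_{U_n}M)\le d_n(M).
\end{equation}

We also use a classical result of B.~Kostant: for a finite-dimensional module $F$, the algebra $(\End F\otimes U_n)^{\g_n}$ is a finitely generated module over $1\otimes\cZ_n$; see \cite{K} or \cite[Chapter 8]{Di}. It has the following standard consequence.

\begin{lemma}\label{kos}
If $\dim F<\infty$, then $d_n(F\otimes M)\le d_n(M)$.
\end{lemma}

\begin{proof}
The diagonal image of $\cZ_n$ in $\End F\otimes U_n$ generates, together with $1\otimes\cZ_n$, a commutative algebra that is finite over $1\otimes\cZ_n$. The image of this algebra in $\End(F\otimes M)$ has dimension at most $d_n(M)$. It contains the algebra whose dimension is $d_n(F\otimes M)$.
\end{proof}

\section{Prime ideals of $U(\oo(2n))$ and $U(\spp(2n))$}\label{prime}

The main result of this section is Proposition \ref{key}. It says that, after a bounded loss of rank, a prime ideal is determined up to radical by the admissible modules it annihilates.

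\subsection{Admissible weights}

\begin{defn}
Let $n\ge2$. A weight $\lambda$ of $\g_n$, and the module $L(\lambda)$, are \emph{admissible} in the following two cases:
\begin{itemize}
\item $\lambda$ is dominant integral;
\item $\g_n=\spp(2n)$, $\lambda\in(\frac12+\ZZ)^n$, and $\lambda+\one$ is dominant for $\oo(2n)$, that is, $\lambda_1+1\ge\dots\ge\lambda_{n-1}+1\ge|\lambda_n+1|$.
\end{itemize}
Then $\lambda$ or $\bar\lambda$ equals $\pi+\tau\one$ for a unique Young diagram $\pi$ and a unique $\tau\in\{0,\delta\}$. We call these the \emph{diagram} and the \emph{type} of $\lambda$ and of $L(\lambda)$.
\end{defn}

We say that $\lambda\in\CC^n$ has a \emph{break at} $i\le n-2$ if $\lambda_i-\lambda_{i+1}\notin\NN$. It has a \emph{break at} $n-1$ if $(\lambda_{n-1},\lambda_n)$ is not an admissible weight of $\g_2$. Thus a weight is admissible exactly when it has no break.

\begin{lemma}\label{line}
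Let $J$ be an ideal of $U_n$, $n\ge2$. If $\lambda\in X(J)$ has a break at $i$, then
\[
(\lambda_1,\dots,\lambda_{i-1},t,\lambda_{i+2},\dots,\lambda_n)\in X(J_{n-1})\quad\text{for all }t\in\CC.
\]
\end{lemma}

\begin{proof}
Let $S=\{1,\dots,n\}\setminus\{i+1\}$, and let $v$ be a highest weight vector of $L(\lambda)$. By Lemma \ref{X} a) and c), it suffices to find $\g_S$-singular vectors that realize infinitely many values of $t$.

\emph{Case 1: $\langle\lambda,\alpha^\vee\rangle\notin\NN$ for a simple root $\alpha$ of the form $\varepsilon_i\pm\varepsilon_{i+1}$.} Let $f_\alpha$ be a root vector of weight $-\alpha$. The vectors $f_\alpha^kv$ are nonzero and are killed by all positive root vectors of weight other than $\alpha$. They realize $t=\lambda_i-k$.

Outside Case 1 we have $\g_n=\spp(2n)$, $i=n-1$ and $a-b\in\NN$, where $(a,b)=(\lambda_{n-1},\lambda_n)$.

\emph{Case 2: $a\in\frac12+\ZZ$.} The break means that $a+b+2<0$. By Lemma \ref{X} b), the weight $\bar\lambda=(\dots,a,-b-2)$ lies in $X(J)$, and Case 1 applies to it.

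\emph{Case 3: $a\notin\frac12+\ZZ$.} The break means that $b\notin\NN$. Let $e,h,f$ be the $\mathfrak{sl}(2)$-triple of the root $2\varepsilon_{n-1}$, and let $p$ be a root vector of weight $\varepsilon_{n-1}-\varepsilon_n$. Then $q=[f,p]$ and $z=[p,q]$ are root vectors of weights $-\varepsilon_{n-1}-\varepsilon_n$ and $-2\varepsilon_n$. We have $[e,q]=p$, and $z$ commutes with $e,h,f,p,q$. Also $ev=pv=0$ and $hv=av$. Since $b\notin\NN$, we have $z^kv\ne0$ for all $k$.

We use the element $D=q^2+2zf$, familiar from the oscillator representation. It satisfies
\[
[p,D]=0,\qquad [h,D]=-2D,\qquad [e,D]=2qp+z(2h+1).
\]
Hence $pD^jv=0$ and $eD^jv=j(2a+3-2j)zD^{j-1}v$. Consequently
\begin{align*}
p\,q^kD^jv&=k\,zq^{k-1}D^jv,\\
e\,q^kD^jv&=\tbinom k2\,zq^{k-2}D^jv+j(2a+3-2j)\,zq^kD^{j-1}v.
\end{align*}
The numbers $2a+3-2j$ are nonzero. So for each $m$ we can put $c_0=1$ and solve successively for $c_1,\dots,c_m$ so that $e$ kills
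\[
w=\sum_{j=0}^m c_j\,q^{2m-2j}D^jv.
\]
This vector is nonzero because $p^{2m}w=(2m)!\,z^{2m}v$. Its weight is $\lambda-2m(\varepsilon_{n-1}+\varepsilon_n)$. Adding to it any positive root of $\g_{n-1}$ other than $2\varepsilon_{n-1}$ gives a weight lexicographically greater than $\lambda$, which cannot occur in $L(\lambda)$. Thus $w$ is $\g_{n-1}$-singular, and it realizes $t=a-2m$.
\end{proof}

\subsection{Restriction of a prime ideal}

We now carry out the dimension count. Its last step is an equidimensionality argument of a kind known from the study of extensions of noetherian rings; compare \cite{B}.

\begin{prop}\label{key}
Let $r\ge2$ and $N\ge2r$, and let $P$ be a prime ideal of $U_N$ with $P_r\ne0$. Then, for some $n$ with $N-r<n\le N$, the ideal $\sqrt{P_n}$ is an intersection of annihilators of admissible modules.
\end{prop}

\begin{proof}
Let $r\le n\le N$. By Lemma \ref{X} c), any $r$ coordinates of a point of $X(P_n)$ form a point of the proper closed set $X(P_r)\subset\CC^r$. Hence $0\le\dim X(P_n)<r$. The $r+1$ dimensions for $n=N-r,\dots,N$ therefore cannot be strictly decreasing. Fix $n$ with $N-r<n\le N$ and
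\[
\dim X(P_{n-1})\le\dim X(P_n)=:d.
\]
Note that $n\ge r+1\ge d+2$. Let $K\subset U_n$ be the intersection of the ideals $\Ann L(\mu)$ over all admissible $\mu\in X(P_n)$. It suffices to show that a power of $K$ lies in $P$.

\emph{Step 1: $X(K)$ contains every $d$-dimensional component of $X(P_n)$.} Choose a countable algebraically closed field $\Bbbk\subset\CC$ over which $X(P_n)$ and $X(P_{n-1})$ are defined. The points $\lambda$ for which $\Bbbk(\lambda_1,\dots,\lambda_n)$ has transcendence degree $d$ over $\Bbbk$ are dense in each $d$-dimensional component. So we need only show that such a point $\lambda\in X(P_n)$ lies in $X(K)$.

Suppose that $\lambda_1,\dots,\lambda_j$ are algebraically independent over $\Bbbk$, where $0\le j<d$. Let $i$ be the least index with $\lambda_i$ transcendental over $\Bbbk(\lambda_1,\dots,\lambda_j)$. If $i>j+1$, then $\lambda_{i-1}-\lambda_i\notin\ZZ$. By Lemma \ref{X} b) we can replace $(\lambda_{i-1},\lambda_i)$ by $(\lambda_i-1,\lambda_{i-1}+1)$ without changing $\Ann L(\lambda)$, and this lowers $i$. Repeating this, we may assume that $\lambda_1,\dots,\lambda_d$ are algebraically independent.

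By Lemma \ref{line}, a break of $\lambda$ at a position $i>d$ would give a point of $X(P_{n-1})$ of transcendence degree at least $d+1$. This contradicts the choice of $n$. Hence $\nu=(\lambda_{d+1},\dots,\lambda_n)$ is admissible, and in particular has rational coordinates. Since $X(P_n)$ is defined over $\Bbbk$ and contains $\lambda$, it contains all of $\CC^d\times\{\nu\}$. Admissible weights are dense in this affine space, so it lies in $X(K)$. In particular $\lambda\in X(K)$.

\emph{Step 2: the smaller components can be discarded.} Put $A=U_N/P$ and
\[
E=\{a\in A\mid d_n(U_na)<d\}.
\]
This is a right ideal of $A$. It is also a left ideal by Lemma \ref{kos}, because $\g_NU_na$ is a quotient of the $\g_n$-module $\g_N\otimes U_na$. As a right ideal, $E$ is finitely generated, so $d_n(E)<d$ for the left action. A nonzero ideal of the prime ring $A$ is a faithful left $A$-module, and $d_n(A)\ge d$ by (\ref{dim}). Hence $E=0$.

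By Step 1, $X(P_n)\subset X(K)\cup Y$ for a closed set $Y$ with $\dim Y<d$. Let $\mathfrak q\subset\cZ_n$ be the ideal of elements vanishing on $Y$. Then $\mathfrak qK\subset\sqrt{P_n}$, so $\mathfrak q^sK^s\subset P$ for some $s$. As $\dim\cZ_n/\mathfrak q^s<d$, the image of $K^s$ in $A$ lies in $E=0$.
\end{proof}

\section{Branching of admissible modules}\label{branch}

In this section we show that all admissible modules obey one branching rule. The statements are known: see \cite{BHL,M} for Lemma \ref{osc}, and \cite[Sections 4 and 5]{F} for Proposition \ref{br}. Lemma \ref{line} makes direct proofs short.

\subsection{Characters of half-integral $\spp(2n)$-modules}

We write characters in variables $t_1,\dots,t_n$, and denote simple highest weight $\oo(2n)$-modules by $L^{\oo}(\cdot)$.

\begin{lemma}\label{osc}
Let $\g_n=\spp(2n)$, $n\ge2$. For finite-dimensional $F$, the module $F\otimes R_n^\pm$ is a finite direct sum of admissible modules of type $\delta$. Every admissible module $L(\mu)$ of type $\delta$ occurs in such a product, and
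\begin{equation}\label{char}
\ch L(\mu)=\ch L^{\oo}(\mu+\one)\prod_{j=1}^n(t_j^{-1}+t_j^{-3}+t_j^{-5}+\cdots).
\end{equation}
\end{lemma}

\begin{proof}
We may take $F$ simple. Then $M=F\otimes R_n^\pm$ lies in category $\mathcal O$, and its weights lie in $(\frac12+\ZZ)^n$ and in a single coset of the root lattice $Q$. Since $d_{n-1}(R_n^\pm)=0$, Lemma \ref{kos} and (\ref{dim}) show that $X(\Ann_{U_{n-1}}M)$ is finite. By Lemma \ref{line}, every composition factor $L(\mu)$ of $M$ is admissible.

Let $W'\subset W$ be the Weyl group of $\oo(2n)$. For $\ell\in(\frac12+\ZZ)^n$ we have $W\ell\cap(\ell+Q)=W'\ell$, because one sign change alters the sum of the coordinates by an odd integer. Each $\mu+\rho$ is strictly dominant for $W'$. Hence nonisomorphic composition factors of $M$ have different central characters. Simple modules have no self-extensions in $\mathcal O$, so $M$ is semisimple.

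The Weyl denominators of $\spp(2n)$ and $\oo(2n)$ are related by $\Delta=\Delta^{\oo}\prod_j(t_j-t_j^{-1})$. Therefore
\[
\Delta\ch M=\tfrac12\Delta^{\oo}\ch F\cdot
\Bigl(\prod_j(t_j^{1/2}+t_j^{-1/2})\pm\prod_j(t_j^{1/2}-t_j^{-1/2})\Bigr),
\]
which is alternating under $W'$. For a summand $L(\mu)$, the expression $\Delta\ch L(\mu)$ involves only the monomials $t^\ell$ with $\ell\in W'(\mu+\rho)$, and $t^{\mu+\rho}$ has coefficient $1$. These orbits are disjoint for different $\mu$, so each $\Delta\ch L(\mu)$ is itself alternating. Weyl's formula for $\oo(2n)$ now gives (\ref{char}).

Finally, $L(\pi+\delta\one)$ occurs in $L(\pi)\otimes R_n^+$. The substitution $t_n\mapsto t_n^{-1}$ interchanges the two signs in the last display, so $L(\overline{\pi+\delta\one})$ occurs in $L(\pi)\otimes R_n^-$.
\end{proof}

The weight multiplicities of $F\otimes R_n^\pm$ are at most $\dim F$. Hence every admissible module has bounded weight multiplicities.

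\subsection{The branching rule}

We return to the case where $\g_n$ is either $\oo(2n)$ or $\spp(2n)$.

\begin{prop}\label{br}
Let $L(\lambda)$ be an admissible $\g_N$-module of type $\tau$ with diagram $\pi$, and let $2\le n<N$. Over $\g_n$, it is a direct sum of admissible modules of type $\tau$ with diagrams contained in $\pi$. If $N\ge2n$, every such admissible $\g_n$-module occurs.
\end{prop}

\begin{proof}
First let $n=N-1$. We claim that the restriction is semisimple, and that its constituents are exactly the admissible modules of type $\tau$ whose diagram $\sigma$ satisfies
\begin{equation}\label{inter}
\pi_i\ge\sigma_i\ge\pi_{i+2}\quad\text{for all }i.
\end{equation}
For finite-dimensional $L(\lambda)$ this is the classical branching rule \cite[\S8.1]{GW}. Its usual form asks for intermediate integers $\nu_i$ with $\max(\pi_{i+1},\sigma_i)\le\nu_i\le\min(\pi_i,\sigma_{i-1})$, where $\sigma_0=\infty$, and these exist exactly when (\ref{inter}) holds.

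Otherwise $L(\lambda)$ is a summand of some $F\otimes R_N^\pm$. Group its weight spaces by the last coordinate of the weight. By Lemma \ref{osc}, each piece is a finite direct sum of admissible $\g_{N-1}$-modules of type $\delta$. Comparing the coefficients of each power of $t_N$ in (\ref{char}), we see that $L(\mu)$ occurs in $L(\lambda)$ exactly when $L^{\oo}(\mu+\one)$ occurs in $L^{\oo}(\lambda+\one)$. The passage from $L(\mu)$ to $L^{\oo}(\mu+\one)$ preserves the diagram, so the claim follows.

Iterating the claim gives the first assertion. For the second, let $\sigma\subset\pi$ have at most $n$ rows, and put
\[
\sigma^{(k)}_i=\max(\sigma_i,\pi_{i+2k}),\qquad 0\le k\le N-n.
\]
The diagram $\sigma^{(k)}$ has at most $N-k$ rows, and consecutive diagrams satisfy (\ref{inter}). The first of them is $\pi$, and the last is $\sigma$ when $N\ge2n$.
\end{proof}

\section{Classification of primitive ideals of $U(\oo(\infty))$ and $U(\spp(\infty))$}\label{class}

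For $x\in\NN$, $y\in\frac12\NN$ and a Young diagram $Z$, let $I(x,y,Z)\subset U$ be the annihilator of the module (\ref{T}). We can now prove the main theorem of \cite{F} (Theorems 2.5 and 6.3 there).

\begin{theorem}\label{main}
Let $\g=\oo(\infty)$ or $\spp(\infty)$.
\begin{enumerate}
\item[a)] The map $(x,y,Z)\mapsto I(x,y,Z)$ is a bijection onto the set of nonzero primitive ideals of $U(\g)$.
\item[b)] Every primitive ideal of $U(\g)$ is weakly bounded.
\item[c)] For $\oo(\infty)$ every primitive ideal is integrable. For $\spp(\infty)$ the ideal $I(x,y,Z)$ is integrable if and only if $y\in\NN$.
\end{enumerate}
\end{theorem}

We deduce the theorem from the three propositions below. To a triple $(x,y,Z)$ we attach a type $\tau$, equal to $0$ if $y\in\NN$ and to $\delta$ otherwise. We also attach the possibly infinite Young diagram $\Gamma\subset\ZZ_{>0}^2$ with row lengths
\[
\Gamma_1=\dots=\Gamma_x=\infty,\qquad \Gamma_{x+i}=\lfloor y\rfloor+Z_i\quad(i\ge1).
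\]
A nonincreasing sequence in $\NN\cup\{\infty\}$ is eventually constant. So the triples correspond bijectively to the pairs $(\tau,\Gamma)$ in which $\Gamma$ is not the whole quadrant.

\begin{prop}\label{const}
Let $n\ge2$. Over $\g_n$, the module $T=T(x,y,Z)$ is semisimple. Its constituents are exactly the admissible modules of type $\tau$ with diagram contained in $\Gamma$. If $n>x$, then $I(x,y,Z)_n$ annihilates no other admissible module.
\end{prop}

\begin{proof}
By Weyl's complete reducibility theorem and Lemma \ref{osc}, $T$ is a direct sum of admissible modules of type $\tau$ over every $\g_N$ with $N\ge2$. Fix $N\ge2n$ larger than $x$ plus the number of rows of $Z$.

\emph{The diagrams lie in $\Gamma$.} We use an observation from \cite{PRV}. Let $L(\kappa)$ be a finite-dimensional $\g_N$-module and $M$ a weight module. A singular vector of weight $\kappa+\gamma$ in $L(\kappa)\otimes M$ is a nonzero map $L(\kappa)^*\to M$ commuting with the positive root vectors. The image $m$ of the lowest weight vector is thus nonzero, has weight $\gamma$, and satisfies
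\[
e_i^{\kappa_i-\kappa_{i+1}+1}m=0\qquad(i<N),
\]
where $e_i$ is the simple root vector with $e_iv_{i+1}=v_i$.

If $M=\Lambda^\bullet(V)$, then $\gamma_i\le1$ for all $i$. If $M=R$, then $\gamma_i\le\delta$ for all $i$. If $M=S^\bullet(V)$, then $\kappa_{i+1}+\gamma_{i+1}\le\kappa_i$ for $i<N$. Indeed, when $\gamma_{i+1}>0$ the polynomial $m$ is divisible by $v_{i+1}^{\gamma_{i+1}}$. Then $\exp(te_i)m$ is divisible by $(v_{i+1}+tv_i)^{\gamma_{i+1}}$, so $e_i^{\gamma_{i+1}}m\ne0$.

The constituents $L(\kappa)$ of $V_Z$ satisfy $\kappa_i\le Z_i$ by Proposition \ref{br}. Adding the other tensor factors one at a time, we find that $\mu_i\le\Gamma_i+\tau$ for every $\g_N$-constituent $L(\mu)$ of $T$. So the first $N-1$ rows of its diagram lie in $\Gamma$. By Proposition \ref{br}, the diagrams of all $\g_n$-constituents lie in $\Gamma$.

\emph{All such modules occur.} Let $V^+$ be the span of $v_1,\dots,v_N$. Let $H\subset V_Z$ be generated under $\mathfrak{gl}(N)\subset\g_N$ by a singular vector of weight $Z$. The space $S^\bullet(V^+)^{\otimes x}\otimes H$ is killed by the positive root vectors outside $\mathfrak{gl}(N)$. By Pieri's rule it contains, for every $c\ge Z_1$, a singular vector of weight $(c,\dots,c,Z_1,Z_2,\dots)$ with $x$ initial entries $c$. Tensor it with $(v_1\wedge\dots\wedge v_N)^{\otimes\lfloor y\rfloor}$ and, if $\tau=\delta$, with the highest weight vector of $R_N^+$. For large $c$ we get a $\g_N$-constituent of $T$ whose diagram contains any given finite $\sigma\subset\Gamma$ with at most $n$ rows. Now apply Proposition \ref{br}.

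\emph{No other admissible module is annihilated.} Let $n>x$. Let $\Sigma\subset\CC^n$ consist of the vectors that, after a permutation and sign changes, end with
\begin{equation}\label{tail}
(\sigma_i+\tau+\rho_i)_{x<i\le n}
\end{equation}
for some finite diagram $\sigma\subset\Gamma$. This is a $W$-stable finite union of affine subspaces, so it is the zero set of a family of $W$-invariant polynomials. By the first part of the proof, the corresponding elements of $\cZ_n$ annihilate $T$.

Suppose that $I(x,y,Z)_n$ annihilates an admissible module $L(\lambda)$ of type $\tau'$ with diagram $\pi$. Then $\lambda+\rho\in\Sigma$. The absolute values of the coordinates of $\lambda+\rho$ form the strictly decreasing sequence $(\pi_i+\tau'+\rho_i)_{1\le i\le n}$, which must therefore have a subsequence of the form (\ref{tail}). Hence $\tau'=\tau$. Comparing the two sequences from their right ends gives $\pi_i\le\sigma_i$ for $i>x$. Thus $\pi\subset\Gamma$.
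\end{proof}

\begin{prop}\label{prim}
The ideals $I(x,y,Z)$ are nonzero, pairwise distinct and primitive.
\end{prop}

\begin{proof}
By Proposition \ref{const}, the admissible modules of large rank annihilated by $I(x,y,Z)$ determine $\tau$ and $\Gamma$. Those of the other type are not annihilated, so the ideal is nonzero.

For primitivity we form a direct limit, as in \cite{Zh}. For $k\ge1$ let $M_k$ be the $\g_{2^k}$-module $L(\pi^k+\tau\one)$, where $\pi^k=\Gamma\cap[1,2^k]^2$. By Proposition \ref{br}, $M_k$ embeds in $M_{k+1}$. The $\g$-module $\varinjlim M_k$ is simple, since each $M_k$ is. Over each $\g_n$ it is semisimple with the same constituents as $T(x,y,Z)$, by Propositions \ref{br} and \ref{const}. Hence its annihilator is $I(x,y,Z)$.
\end{proof}

We need the well-known fact that any set of finite Young diagrams has finitely many minimal elements. To see this, let one minimal element lie in the square $[1,a]^2$. The others then omit the box $(a,a)$, so inclusions among them are determined by the lengths of their first $a$ rows and first $a$ columns. It remains to apply Dickson's lemma, which says that a subset of $\NN^{2a}$ has finitely many minimal elements.

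\begin{prop}\label{all}
Every nonzero primitive ideal $I\subset U$ equals some $I(x,y,Z)$.
\end{prop}

\begin{proof}
Choose $r\ge2$ with $I_r\ne0$, and fix a type $\tau$. Call a finite diagram $\sigma$ \emph{excluded} for $\tau$ if, for some $n$, there is an admissible $\g_n$-module of type $\tau$ with diagram $\sigma$ that is not annihilated by $I_n$. Excluded diagrams exist, because the admissible weights of type $\tau$ are dense in $\CC^r$ and $X(I_r)\ne\CC^r$.

For such $\sigma$ and $n$, and for $N\ge2n$, Proposition \ref{br} shows that $I_N$ annihilates no admissible module of type $\tau$ whose diagram contains $\sigma$. So the excluded diagrams are those that contain one of the finitely many minimal ones $\sigma^1,\dots,\sigma^k$. It also follows that there is an $n_0$ with the following property, for both types:
\begin{itemize}
\item[$(*)$] if $n\ge n_0$ and $I_n$ annihilates an admissible module, then the diagram of that module is not excluded for its type.
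\end{itemize}

A diagram is not excluded exactly when it omits a box of each $\sigma^j$. Choose one box in each $\sigma^j$, and remove from $\ZZ_{>0}^2$ every box that is coordinatewise greater than or equal to a chosen one. The possible choices give finitely many diagrams $\Gamma\ne\ZZ_{>0}^2$, whose finite subdiagrams are exactly the diagrams not excluded for $\tau$. Let $I^1,\dots,I^s$ be the ideals $I(x,y,Z)$ attached to the resulting pairs $(\tau,\Gamma)$, for both types. Put $J=I^1\cap\dots\cap I^s$, with $J=U$ if $s=0$. By Proposition \ref{const}, $J_n$ is the common annihilator of the admissible $\g_n$-modules whose diagrams are not excluded. In particular $I\subset J$.

We claim that every $u\in J$ is nilpotent modulo $I$. Choose $N\ge2r$ with $N-r\ge n_0$ and $u\in U_{N-r}$. Let $P\subset U_N$ be a minimal prime over $I_N$, and take $n$ as in Proposition \ref{key}. An admissible module annihilated by $P_n$ is annihilated by $I_n$, hence by $u$ in view of $(*)$. So $u\in\sqrt{P_n}$, and a power of $u$ lies in $P$. There are finitely many such $P$, so a power of $u$ lies in $\sqrt{I_N}$. This proves the claim.

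Now let $I=\Ann M$ with $M$ simple. If $Jm\ne0$ for some $m\in M$, then $Jm=M$. Thus $um=m$ for some $u\in J$, which contradicts the claim. Hence $J=I$. The product $I^1\cdots I^s$ then annihilates the simple module $M$, so some $I^j$ does. Therefore $I=I^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Propositions \ref{prim} and \ref{all}.

The Young diagrams with at most $n$ rows are dense in $\CC^n$, so the zero ideal is the annihilator of $\bigoplus_ZV_Z$. It is therefore integrable and weakly bounded. The ideals $I(x,y,Z)$ are weakly bounded by Proposition \ref{const}, since admissible modules have bounded weight multiplicities. This proves b).

The module $T(x,y,Z)$ is integrable unless $\g=\spp(\infty)$ and $y\notin\NN$. In that case, let $n>x$ and $n\ge2$. All simple finite-dimensional $\g_n$-modules have type $0$, so by Proposition \ref{const} none of them is annihilated by $I(x,y,Z)_n$. Hence the proper ideal $I(x,y,Z)$ annihilates no nonzero integrable module. This proves c).
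\end{proof}

We close by noting that Proposition \ref{const} also gives the inclusion order: $I(x,y,Z)\subset I(x',y',Z')$ if and only if $y-y'\in\ZZ$ and the corresponding diagrams satisfy $\Gamma'\subset\Gamma$.

\begin{thebibliography}{XXXX}

\bibitem[B]{B} W. Borho, \emph{On the Joseph--Small additivity principle for Goldie ranks}, Compositio Math. \textbf{47} (1982), 3--29.

\bibitem[BHL]{BHL} D. Britten, J. Hooper, F. Lemire, \emph{Simple $C_n$ modules with multiplicities $1$ and applications}, Canad. J. Phys. \textbf{72} (1994), 326--335.

\bibitem[BV]{BV} D. Barbasch, D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. \textbf{259} (1982), 153--199.

\bibitem[Di]{Di} J. Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics \textbf{11}, AMS, 1996.

\bibitem[Du]{Du} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. \textbf{105} (1977), 107--120.

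\bibitem[F]{F} A. Fadeev, \emph{Classification of primitive ideals of $U(\oo(\infty))$ and $U(\spp(\infty))$}, Ph.D. thesis, Jacobs University Bremen, 2019, arXiv:2001.03858.

\bibitem[GW]{GW} R. Goodman, N. Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics \textbf{255}, Springer, 2009.

\bibitem[H]{H} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Graduate Studies in Mathematics \textbf{94}, AMS, 2008.

\bibitem[J1]{J1} A. Joseph, \emph{A characteristic variety for the primitive spectrum of a semisimple Lie algebra}. In: Non-commutative harmonic analysis, Lecture Notes in Mathematics \textbf{587}, Springer, 1977.

\bibitem[J2]{J2} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra \textbf{93} (1985), 509--523.

\bibitem[K]{K} B. Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

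\bibitem[M]{M} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem[PP1]{PP1} I. Penkov, A. Petukhov, \emph{On ideals in the enveloping algebra of a locally simple Lie algebra}, Int. Math. Res. Not. (2015), 5196--5228, arXiv:1210.0466.

\bibitem[PP2]{PP2} I. Penkov, A. Petukhov, \emph{On ideals in $U(\mathfrak{sl}(\infty))$, $U(\oo(\infty))$, $U(\spp(\infty))$}. In: Representation theory --- current trends and perspectives, EMS Series of Congress Reports, 565--602, arXiv:1511.01733.

\bibitem[PP3]{PP3} I. Penkov, A. Petukhov, \emph{Primitive ideals of $U(\mathfrak{sl}(\infty))$}, Bull. London Math. Soc. \textbf{50} (2018), arXiv:1608.08934.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

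\bibitem[Zh]{Zh} A. Zhilinskii, \emph{Coherent systems of representations of inductive families of simple complex Lie algebras} (in Russian), preprint of the Academy of Sciences of the Belarussian SSR, no. 38 (438), Minsk, 1990.

\end{thebibliography}
\end{document}
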